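# Sharp bounds and exact values for the correlations of flow oscillations at bottlenecks

Claude

*Autonomous unpublished manuscript*

## Abstract

Oscillations of the flow direction at a bottleneck can be described by two numbers: the probability $cc_k$ that successive particles pass in the same direction, and the persistence $p$ of the Gillis walk with the same variance of the net flow. Kretz, Wölki and Schreckenberg found in simulations that a dynamic floor field usually makes $p$ larger than $cc_k$. We prove that for every stationary herding rule with fading memory, the net flow of any number of passages dominates that of Gillis' walk with persistence $cc_k$ in the convex order. We determine all attainable pairs $(cc_k,p)$ and express the difference between the two observables through the run lengths. An integer-valued floor field on one cell is solved exactly. For slow decay it has a transition that the runs test cannot detect.

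## 1 Introduction

When two groups of particles cross a narrow bottleneck in opposite directions, the flow reverses from time to time. Such *oscillations* are known from social force and floor field models [2, 3]. Kretz, Wölki and Schreckenberg [1] proposed to quantify them with the Wald–Wolfowitz runs test and Gillis' correlated random walk [4]. This gives two measures of persistence, $cc_k$ and $p$, which coincide for Gillis' walk. In the simulations of [1], $p$ was mostly much larger than $cc_k$ with a dynamic floor field, and smaller on average without one. The difference was explained qualitatively, and the distribution of run lengths was left for future work.

The aim of this work is to put this framework on an exact footing. There are three results.

1. Among all herding rules with a given $cc_k$, Gillis' walk has the smallest fluctuations, for every number of passages and every convex measure of fluctuation (Theorem 1).
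2. The variance of the net flow splits into non-negative run-length contributions, and the attainable region of $(cc_k,p)$ is found exactly (Theorems 2 and 3).
3. For an integer-valued, randomly decaying field on one cell, both observables are computed exactly and a transition is located (Theorems 4 and 5).

Later studies of bottlenecks treat the current of two exclusion processes sharing a passage [5] and the time gaps in one-way flow [6]. Walks with memory have been analysed for memories of a few steps [7], for linear dependence on the past [8], and for reinforcement by a moving average, where exponentially long residence times occur [9]. The closest general inequalities say that a sum of positively associated variables dominates its *independent* version in the convex order [10, 11]. Here that would give only the coin-tossing bound. We adapt the step-by-step replacement used in such comparisons. The new ingredient is that positive association survives conditioning on the last passage, which permits a comparison with the correlated walk. We know of no earlier inequality between $cc_k$ and $p$ for such models.

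We first define the models, the scenario and the observables. After recording the values for Gillis' walk we prove the general bounds and then solve the integer-valued model. Finally we compare with the published data of [1].

## 2 The model

Put $X_t=+1$ if the $t$-th particle to pass belongs to group $A$, and $X_t=-1$ if it belongs to group $B$.

### 2.1 Herding rules

The *history* after passage $t$ is $x(t)=(X_t,X_{t-1},\dots)$. For a history $x=(x_0,x_1,\dots)$, let $Ax$ and $Bx$ be the histories after one more passage of the respective group. Write $x\succeq y$ if
$$x_0+\dots+x_j\ \ge\ y_0+\dots+y_j\qquad\text{for all } j\ge0 .$$
Directly from this definition,
$$Ax\succeq x\succeq Bx,\qquad\text{and}\qquad x\succeq y\ \Rightarrow\ Ax\succeq Ay,\ \ Bx\succeq By. \tag{1}$$

Let $g(x)\in(0,1)$ be the probability that the next passage belongs to $A$. We call $g$ a *herding rule* if:

- **(H1)** $x\succeq y$ implies $g(x)\ge g(y)$. Thus a passage favours its own group, and a recent one counts at least as much as an older one.
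- **(H2)** $g(-x)=1-g(x)$.
- **(H3)** $\sum_{k\ge0}v_k<\infty$, where $v_k=\sup\{|g(x)-g(y)|: x_j=y_j\text{ for } j<k\}$.

By (H3), $g$ is continuous on a compact space, so $\varepsilon\le g\le1-\varepsilon$ for some $\varepsilon>0$. Hence $\eta=\prod_{k\ge0}(1-v_k)>0$.

The main example is a real-valued dynamic floor field $D$ on any finite lattice, as in the continuous variant of [3]. In each round, $D$ is multiplied by $(1-\delta)K$ with $K=(1-\alpha)I+\alpha W$. Here $0<\delta<1$ describes decay, $\alpha$ describes diffusion, and $W$ is a symmetric stochastic matrix of steps between cells. Passages occur every $\nu$ rounds, and each adds $X_tf$ to the field, for a fixed non-zero profile $f\ge0$. The two groups have weights $\exp(\pm k_D\langle f,D\rangle)$, the exponential coupling of [1]. This gives
$$g(x)=\tfrac12\Big(1+\tanh\sum_{j\ge0}J_jx_j\Big),\qquad J_j=k_D(1-\delta)^{\nu(j+1)}\langle f,K^{\nu(j+1)}f\rangle . \tag{2}$$
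A non-negative constant may be added to $J_0$ to represent the advantage that hard-core exclusion gives to the group that moved last.

If $\alpha\le1/2$ or $\nu$ is even, the spectrum of $K^\nu$ lies in $[0,1]$ and contains $1$, with a constant eigenvector. For $k_D>0$ the $J_j$ are then positive, non-increasing and exponentially small in $j$. The identity
$$\sum_jJ_jx_j=\sum_j(J_j-J_{j+1})(x_0+\dots+x_j)$$
gives (H1), and $v_k\le\sum_{j\ge k}J_j$ gives (H3). So (2) is a herding rule for every coupling strength and geometry.

### 2.2 An integer-valued floor field

The field in [1] is integer-valued and decays at random. Our second model keeps these features on a single cell, in continuous time. Passages occur at rate $1$. If the field is $d\in\mathbb Z$, a passage belongs to $A$ with probability
$$F(d)=\tfrac12\big(1+m(d)\big),\qquad m(d)=\tanh(k_Dd),\qquad k_D>0,$$
and it changes the field to $d+X_t$. Each of the $|d|$ units of the field decays at rate $\delta>0$.

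## 3 The scenario

Neither group ever runs out of particles. We record $n$ successive passages in the stationary state and put $S_n=X_1+\dots+X_n=n_A-n_B$. By symmetry $E S_n=0$, and the variance of $n_A$ is $\sigma_A^2=\operatorname{Var}(S_n)/4$.

Both models describe only the competition at the bottleneck. They do not include the motion of the waiting crowds in the cellular automaton of [1].

## 4 Observables

### 4.1 Runs

We write $c=cc_k=P(X_{t+1}=X_t)$ and $\rho=2c-1=E X_tX_{t+1}$. A *run* is a maximal series of passages of one group. The mean number of runs in $n$ passages is $1+(n-1)(1-c)$, and the mean run length is $L=1/(1-c)$.

Let $\ell_1,\ell_2,\dots$ be the lengths of successive runs, counted from the start of a typical run, and let $\ell$ have their common law. Define
$$h(a)=P(\ell>a\mid\ell\ge a),\qquad \frac{p_\ell}{1-p_\ell}=\frac{\operatorname{Var}\ell}{L}.$$

### 4.2 Correlated random walk

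As in [1], the persistence $p$ is read off from the growth of the variance:
$$\frac{p}{1-p}=s^2:=\lim_{n\to\infty}\frac{\operatorname{Var}S_n}{n}.$$

## 5 Values for Gillis' walk

Gillis' walk $S_n^G$ starts with a fair step and repeats its previous step with probability $c$. Its steps have correlation $\rho^j$ at distance $j$, so
$$\operatorname{Var}S^G_n=V_n(c):=n\,\frac{1+\rho}{1-\rho}-\frac{2\rho(1-\rho^n)}{(1-\rho)^2}. \tag{3}$$
Its run lengths are independent and geometric. Therefore $h\equiv c$ and $c=p_\ell=p$. For $c\ge1/2$ it is a herding rule, namely one that depends on $x_0$ alone.

## 6 Oscillations with a herding rule

### 6.1 Results

**Theorem 1.** *For every herding rule, every $n\ge1$ and every convex function $\phi$,*
$$E\,\phi(S_n)\ \ge\ E\,\phi(S_n^G),$$
*where $S^G$ is Gillis' walk with the same $c$. In particular*
$$\sigma_A^2\ \ge\ V_n(c)/4. \tag{4}$$
*If equality holds in (4) for a single $n\ge3$, the process is Gillis' walk.*

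**Theorem 2.** *For every herding rule, $h$ is non-decreasing, $(-1)^j\operatorname{Cov}(\ell_1,\ell_{1+j})\ge0$ for all $j$, and*
$$s^2=\frac{\operatorname{Var}\ell}{L}+\frac2L\sum_{j\ge1}\big|\operatorname{Cov}(\ell_1,\ell_{1+j})\big| . \tag{5}$$
*Moreover $c\le p_\ell\le p$, and $c=p_\ell$ holds only for Gillis' walk.*

**Theorem 3.** *The pairs $(c,p)$ produced by herding rules are exactly $(\frac12,\frac12)$ and the pairs with $\frac12<c\le p<1$.*

In particular, the floor field (2) has $p>cc_k$ for every $k_D>0$.

We use two standard facts.

- *Harris' inequality* [12]. Two square-integrable non-decreasing functions of independent real random variables have non-negative covariance.
- *Kac's formula* [13]. Suppose a Markov chain has stationary law $\mu$ and reaches a set $U$ almost surely from every state. Then the chain observed at its visits to $U$ has stationary law $\mu(\cdot\mid U)$. Under this law, the expected sum of a bounded function $f$ over one return cycle is $\mu(f)/\mu(U)$.

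### 6.2 The stationary state

The following coupling is classical; see [14].

**Lemma 1.** *A herding rule has a unique stationary law $\mu$. It is symmetric and gives positive probability to every finite word. There is a bounded function $\psi$ such that $M_t=S_t+\psi(x(t))-\psi(x(0))$ is a martingale. In particular $s^2=E_\mu M_1^2$ exists and is finite.*

*Proof.* Run two copies from arbitrary histories, deciding each step with a common uniform random number. If their last $k$ entries agree, their next entries differ with probability at most $v_k$. So at the start, and after each disagreement, they agree forever with probability at least $\eta$. The expected number of disagreements is therefore at most $1/\eta$.

A stationary law exists by compactness and continuity, and the coupling shows that it is unique. Symmetry follows from (H2), and positivity from $\varepsilon\le g\le1-\varepsilon$.

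Coupling the histories $x$ and $-x$ gives $\sum_{t\ge1}|E_xX_t|\le1/\eta$. Put $\psi(x)=\sum_{t\ge1}E_xX_t$. Then $\psi(x)=E_x[X_1+\psi(x(1))]$, which is the martingale property. Under $\mu$ the increments of $M_t$ are stationary, and $M_t-S_t$ is bounded. This gives $s^2$. ∎

Let $U_1=\{x_0=+1\}$ and $U_2=\{x_0=+1,\ x_1=-1\}$, and put $\mu_i=\mu(\cdot\mid U_i)$. The set $U_2$ marks the start of an $A$-run. By Kac's formula and symmetry, the sequence $\ell_1,\ell_2,\dots$ is stationary under $\mu_2$.

The next lemma is the key step. Conditioning can destroy positive association, so we change the clock and observe the process only when the condition holds.

**Lemma 2.**

(a) *If $f_1,f_2$ are continuous and non-decreasing for $\succeq$, then $\operatorname{Cov}_\mu(f_1,f_2\mid x_0)\ge0$.*

(b) *Under $\mu_2$, $(-1)^j\operatorname{Cov}(\ell_1,\ell_{1+j})\ge0$ for all $j\ge0$.*

*Proof.* For $i=1$ or $i=2$, let $Z_N$ be the history at the $N$-th return to $U_i$. Call the passages between two returns a *block*.

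*Step 1: monotone construction.* From $z\in U_1$, the next block consists of $G\ge0$ passages of $B$ and then one of $A$, where
$$P(G\ge j\mid z)=\prod_{k=0}^{j-1}\big(1-g(B^kz)\big).$$
By (H1) and (1), this is non-increasing in $z$. Inverting the distribution function, we can write $G=G(z,u)$, with $u$ uniform and $G$ non-increasing in both arguments. By (1), the new history $AB^Gz$ is non-decreasing in $z$ and non-increasing in $G$. Induction shows that, for fixed $Z_0$, the history $Z_N$ is a non-decreasing function of $N$ independent uniform variables.

From $z\in U_2$, the current $A$-run satisfies
$$P(\ell_1>j\mid z)=\prod_{k=0}^{j-1}g(A^kz),$$
and its end produces the history $z'=BA^{\ell_1-1}z$. The following $B$-run satisfies
$$P(\ell_2>j\mid z')=\prod_{k=0}^{j-1}\big(1-g(B^kz')\big),$$
and its end produces $AB^{\ell_2-1}z'$. The same inversion makes $\ell_1$, $z'$, $-\ell_2$ and the new history non-decreasing in $z$ and in two independent uniform variables. For fixed $Z_0$, all signed lengths $(-1)^{k-1}\ell_k$ are therefore non-decreasing functions of independent variables.

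*Step 2: loss of memory.* Couple two copies of the block chain as in Lemma 1. When they disagree, let each finish its current block separately, and restart the coupling at the beginning of the next block. Each attempt gives permanent agreement with probability at least $\eta$. So almost surely only finitely many blocks differ. Hence, for every starting point $z$,
$$E_zf(Z_N)\to\mu_i(f)\quad\text{for continuous } f.$$
For $i=2$ we also get $E_z\ell_{2N+k}\to L$, since run lengths have uniformly geometric tails.

*Step 3: conclusion.* Take $i=1$ and start from $\mu_1$. By Step 1 and Harris' inequality,
$$\mu_1(f_1f_2)=E\big[f_1(Z_N)f_2(Z_N)\big]\ \ge\ E\Big[E[f_1(Z_N)\mid Z_0]\;E[f_2(Z_N)\mid Z_0]\Big].$$
By Step 2 and bounded convergence, the right side tends to $\mu_1(f_1)\mu_1(f_2)$. This proves (a) given $x_0=+1$. The case $x_0=-1$ follows by symmetry, because $x\mapsto-x$ reverses the order.

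For (b), apply the same argument with $i=2$ to $\ell_{2N+1}$ and $(-1)^j\ell_{2N+1+j}$. ∎

**Lemma 3.**

(a) *We have $c\ge1/2$, with equality only for coin tossing.*

(b) *The function $h$ is non-decreasing and $h(1)\le c$. Equality $h(1)=c$ holds only for Gillis' walk.*

*Proof.* (a) By (1), (H1) and $\mu(g)=1/2$,
$$c=2E_\mu[g(x)g(Ax)]\ \ge\ 2E_\mu g^2=\tfrac12+2\operatorname{Var}_\mu g .$$
Equality forces $g\equiv1/2$, by continuity and full support.

(b) We use the familiar argument for mixtures of decreasing failure rates [15]. Let $z$ have law $\mu_2$ and put $g_k=g(A^{k-1}z)$, so that $g_1\le g_2\le\cdots$. Then $P(\ell\ge a)=E\Pi_a$ with $\Pi_a=g_1\cdots g_{a-1}$. Since $\Pi_{a+1}^2\le\Pi_a\Pi_{a+2}$, the Cauchy–Schwarz inequality gives $(E\Pi_{a+1})^2\le E\Pi_a\,E\Pi_{a+2}$. This says $h(a)\le h(a+1)$.

Let $\tau$ be the number of passages so far in the current run. In the stationary state,
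$$P(\tau=a)=P(\ell\ge a)/L,\qquad c=E\,h(\tau). \tag{6}$$
Thus $h(1)\le c$, and equality forces $h\equiv c$. In that case
$$c^2=E g_1g_2\ge Eg_1^2\ge(Eg_1)^2=c^2,$$
so $g_1=c$ almost surely. Now all $g_k\ge c$, and $E\Pi_a=c^{a-1}$ forces $g_k=c$ almost surely. So $g=c$ almost everywhere on $U_1$, and hence everywhere on $U_1$. By (H2), the process is Gillis' walk. ∎

### 6.3 Proof of Theorem 1

Let $u_k(i,x)$ be the expectation of $\phi$ after $k$ further steps of Gillis' walk from position $i$, when its last step was $x=\pm1$. Put
$$w_k(i)=u_k(i+1,+1)-u_k(i-1,-1).$$
Since $c\ge1/2$, the Gillis walks with last steps $+1$ and $-1$ can be coupled so that each step of the first is at least that of the second. So $w_k(i)=E[\phi(i+\xi)-\phi(i+\xi')]$ with $\xi\ge\xi'$ not depending on $i$. By convexity, $w_k$ is non-decreasing.

We have $E\phi(S_n)=Eu_0(S_n,X_n)$ and $E\phi(S_n^G)=Eu_{n-1}(S_1,X_1)$. Let $g^G(+1)=c$ and $g^G(-1)=1-c$. Replacing one step at a time gives
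$$\begin{aligned}E\phi(S_n)-E\phi(S_n^G)&=\sum_{t=1}^{n-1}E\big[u_{n-t-1}(S_{t+1},X_{t+1})-u_{n-t}(S_t,X_t)\big]\\&=\sum_{t=1}^{n-1}E\Big[\big(g(x(t))-g^G(X_t)\big)\,w_{n-t-1}(S_t)\Big].\end{aligned}\tag{7}$$
By the definition of $c$, $g^G(X_t)=E[g(x(t))\mid X_t]$. The $t$-th term is therefore the mean of
$$\operatorname{Cov}\big(g(x(t)),\,w_{n-t-1}(S_t)\mid X_t\big).$$
Now $S_t$ is the sum of the $t$ most recent entries of $x(t)$, so it is continuous and non-decreasing for $\succeq$. Lemma 2(a) shows that every term of (7) is non-negative.

For $\phi(i)=i^2$ we have $w_k(i)=4i(1+\rho+\dots+\rho^k)$. If $n\ge3$, the term $t=2$ is then a positive multiple of
$$E\big[(g(x(2))-g^G(X_2))\,X_1\big]=2(1-c)\big(c-h(1)\big).$$
By Lemma 3(b), this vanishes only for Gillis' walk. ∎

### 6.4 Proof of Theorem 2

The monotonicity of $h$ and the signs of the covariances are Lemmas 3(b) and 2(b).

Start from $\mu_2$, and let $T_N=\ell_1+\dots+\ell_{2N}$ be the time of the $N$-th return to $U_2$. Then
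$$S_{T_N}=\sum_{k=1}^{2N}(-1)^{k-1}\ell_k .$$
The martingale of Lemma 1 has bounded increments, and $\mu(U_2)=1/(2L)$. Optional stopping and Kac's formula give
$$EM_{T_N}^2=E\sum_{t=1}^{T_N}(M_t-M_{t-1})^2=2NL\,s^2 .$$
Since $M_t-S_t$ is bounded, $ES_{T_N}^2/(2N)\to Ls^2$. On the other hand, Lemma 2(b) gives
$$\frac{ES_{T_N}^2}{2N}=\operatorname{Var}\ell+2\sum_{j=1}^{2N-1}\Big(1-\frac j{2N}\Big)\big|\operatorname{Cov}(\ell_1,\ell_{1+j})\big| .$$
Monotone convergence proves (5), and hence $p_\ell\le p$.

By (6), $E[\tau h(\tau)]=E\tau-1$ and $E\tau=(E\ell^2+L)/(2L)$. As $h$ is non-decreasing, $E[\tau h(\tau)]\ge c\,E\tau$, with equality only if $h$ is constant. Thus $E\tau\ge L$, that is,
$$\frac{\operatorname{Var}\ell}{L}\ge L-1=\frac c{1-c}.$$
Lemma 3(b) settles the case of equality. ∎

### 6.5 Proof of Theorem 3

The restrictions follow from Lemma 1, Lemma 3(a) and Theorem 2. To attain all pairs we use additive chains in the sense of [8].

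For $0<b\le\lambda<1$, put $\theta=\lambda-b$ and
$$g(x(t))=\tfrac12(1+m_t),\qquad m_t=b\sum_{j\ge0}\theta^jX_{t-j}.$$
This is a herding rule, by the argument following (2) and because $b/(1-\theta)<1$. We have $m_t=\theta m_{t-1}+bX_t$ and $E[X_t\mid x(t-1)]=m_{t-1}$. It follows that
$$Em_t^2=\frac{b^2}{1-\lambda^2+b^2},\qquad \rho=b+\theta\,Em_t^2,\qquad EX_0X_j=\rho\lambda^{j-1}\quad(j\ge1).$$
Hence $s^2=1+2\rho/(1-\lambda)$.

For fixed $\lambda$, the value $\rho$ is continuous in $b$, tends to $0$ as $b\to0$, and equals $\lambda$ at $b=\lambda$. So all pairs $0<\rho\le\lambda<1$ occur. As $\lambda$ runs through $[\rho,1)$, $s^2$ runs through $[c/(1-c),\infty)$. ∎

## 7 Oscillations with an integer-valued floor field

Random decay makes the field of Section 2.2 a hidden variable, so this model needs a separate argument.

### 7.1 Exact values

Let $\pi$ be the even probability distribution on $\mathbb Z$ with
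$$\pi(d+1)\big[F(-d-1)+\delta(d+1)\big]=\pi(d)F(d),\qquad d\ge0. \tag{8}$$
Its tails decay faster than exponentially. For $d\ge0$ put
$$q(d)=\frac{\sum_{e>d}\pi(e)m(e)}{\pi(d)F(d)},\qquad \omega(d)=1+\frac{F(-d-1)}{F(-d-1)+\delta(d+1)} .$$
Both sequences are positive and bounded. Let $\bar m$ be the odd function on $\mathbb Z$ with
$$\bar m(d)=\frac{m(d)+\delta d\,\bar m(d-1)}{1+\delta d},\qquad d\ge1 .$$
Induction gives $\bar m(d-1)<\bar m(d)<m(d)$ for $d\ge1$, so $\bar m$ is strictly increasing.

**Theorem 4.** *For all $k_D>0$ and $\delta>0$,*
$$\rho=2\sum_{d\in\mathbb Z}\pi(d)F(d)\,\bar m(d+1),\qquad s^2=1+4\sum_{d\ge0}\pi(d)F(d)\,q(d)\big[q(d)+\omega(d)\big], \tag{9}$$
*and $p>c$.*

*Proof.* Let $\mathcal L_0$ be the generator of the decay, and let
$$Tf(d)=F(d)f(d+1)+F(-d)f(d-1)$$
describe a passage. The field has generator $\mathcal L=\mathcal L_0+T-I$, and (8) is detailed balance for $\mathcal L$. The decay between two passages has transition kernel $R=(I-\mathcal L_0)^{-1}$, and $\bar m=Rm$.

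Let $D_t$ be the field just before passage $t$, and $Y_t=D_t+X_t$ the field just after it. From $\pi\mathcal L=0$ we get $\pi TR=\pi$, so $D_t$ has stationary law $\pi$. Given everything up to passage $t$, the mean of $X_{t+1}$ is $\bar m(Y_t)$. Thus $\rho=E[X_t\bar m(Y_t)]$, which by symmetry is the first formula.

Define the odd function $m^*$ by
$$\pi(d)m^*(d)=\pi(d-1)F(d-1)-\pi(d+1)F(-d-1).$$
Then $E[X_tf(Y_t)]=\langle m^*,f\rangle_\pi$, where $\langle\cdot,\cdot\rangle_\pi$ is the scalar product with weight $\pi$. By (8),
$$\sum_{e>d}\pi(e)m^*(e)=\pi(d)F(d)\big[q(d)+\omega(d)\big],\qquad d\ge0 . \tag{10}$$

Let $\psi$ and $\chi$ be the odd functions whose increments from $d$ to $d+1$, for $d\ge0$, are $q(d)$ and $q(d)+\omega(d)$ respectively. They are strictly increasing and grow at most linearly, so all sums below converge absolutely. For any $f$ and $d\ge1$, detailed balance gives
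$$\pi(d)\mathcal Lf(d)=\pi(d)F(d)[f(d+1)-f(d)]-\pi(d-1)F(d-1)[f(d)-f(d-1)].$$
Together with oddness, this shows $\mathcal L\psi=-m$ and $\mathcal L\chi=-m^*$. Summation by parts yields
$$\Sigma:=\langle m^*,\psi\rangle_\pi=\langle m,\chi\rangle_\pi=2\sum_{d\ge0}\pi(d)F(d)\,q(d)\big[q(d)+\omega(d)\big].$$

The equation $\mathcal L\psi=-m$ can be written as $\psi=R(m+T\psi)$. So $S_t+\psi(Y_t)$ is a martingale with stationary square-integrable increments, and
$$s^2=E\big(X_2+\psi(Y_2)\big)^2-E\psi(Y_1)^2=1+2\Sigma .$$
This is the second formula.

For the inequality, note that $-\mathcal L\bar m=m-T\bar m$. Since $\mathcal L$ is symmetric with respect to $\pi$,
$$\rho=\langle m^*,\bar m\rangle_\pi=\langle\chi,m-T\bar m\rangle_\pi=\Sigma-E\big[\chi(D_t)\bar m(Y_t)\big].$$
Given $X_t$, both $\chi(D_t)$ and $\bar m(D_t+X_t)$ are strictly increasing functions of the non-degenerate variable $D_t$. Their conditional covariance is therefore positive. Using $E[\bar m(Y_t)\mid X_t]=\rho X_t$, we obtain
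$$E\big[\chi(D_t)\bar m(Y_t)\big]>\rho\,E[X_t\chi(D_t)]=\rho\Sigma .$$
Hence $\Sigma>\rho/(1-\rho)$, that is, $s^2>c/(1-c)$. ∎

### 7.2 Slow decay

Fix $\beta=k_D/\delta$. Let $y_*$ be the largest solution of the Curie–Weiss equation $y=\tanh\beta y$, so that $y_*>0$ exactly when $\beta>1$. Put
$$\Gamma(y)=\int_0^y\ln\frac{1+\tanh\beta u}{1-\tanh\beta u+2u}\,du .$$

**Theorem 5.** *Let $\delta\to0$ with $\beta>0$ fixed.*

(a) *For fixed $n$, $(X_1,\dots,X_n)$ converges in law to independent signs with mean $\pm y_*$, the common sign of the mean being chosen by one fair coin. In particular $c\to(1+y_*^2)/2$.*

(b) *If $\beta<1$, then $s^2\to(1-\beta)^{-2}$.*

(c) *If $\beta>1$, then $\delta\ln s^2\to\Gamma(y_*)>0$.*

*Proof.* By (8), $\ln[\pi(d+1)/\pi(d)]=\Gamma'(\delta d)+O(\delta)$ uniformly for $0\le\delta d\le3$. Summing gives
$$\ln\frac{\pi(d)}{\pi(0)}=\frac{\Gamma(\delta d)}{\delta}+O(1),\qquad 0\le\delta d\le3. \tag{11}$$
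For $\delta d\ge2$ we have $\pi(d+1)\le\pi(d)/2$. The function $\Gamma$ increases strictly on $[0,y_*]$ and decreases strictly afterwards. Hence $\delta|D_1|\to y_*$ in probability.

(a) With probability tending to one, the total jump rate $1+\delta|d|$ stays bounded during $n$ passages. So $D_t-D_1$ is bounded in probability for $t\le n$, and $m(D_t)-m(D_1)\to0$ in probability. Also $m(D_1)$ converges in law to $\pm y_*$ with equal probabilities. This proves (a).

(b) Summing (8) gives
$$\pi(d)F(d)=\sum_{e>d}\pi(e)\big[\delta e-m(e)\big], \tag{12}$$
and all terms are positive because $\beta<1$. Thus $q(d)$ is a weighted mean, over $e>d$, of the ratios $m(e)/(\delta e-m(e))$. These ratios are at most $q_0=\beta/(1-\beta)$ and tend to $q_0$ as $\delta e\to0$.

Fix a small $\zeta>0$. By (11) and (12), the relative weight of the terms with $\delta e>2\zeta$ tends to zero, uniformly for $\delta d\le\zeta$. In this range of $d$, therefore, $q(d)$ and $\omega(d)$ are arbitrarily close to $q_0$ and $2$ once $\zeta$ and then $\delta$ are small. The remaining $d$ have vanishing total probability and satisfy $q\le q_0$ and $\omega\le2$.

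Finally $\pi(0)\to0$, since $\pi(d)/\pi(0)\to1$ for each fixed $d$. Hence $\sum_{d\ge0}\pi(d)F(d)\to1/4$, and (9) gives
$$s^2\to1+q_0(q_0+2)=(1-\beta)^{-2}.$$

(c) By (11), $\delta\ln\pi(0)\to-\Gamma(y_*)$. Since $\sum_{e>0}\pi(e)m(e)\to y_*/2$, the term $d=0$ in (9) is at least a positive constant times $1/\pi(0)$.

For the upper bound put $\bar\pi(d)=\sum_{e\ge d}\pi(e)$. By (10) and the definition of $m^*$, $\pi(d)F(d)[q(d)+\omega(d)]\le\bar\pi(d)$. The $d$-th term of the sum for $s^2$ is thus at most $2\bar\pi(d)^2/\pi(d)$.

For $\delta d\le y_*$ this is $O(1/\pi(0))$ by (11), and there are $O(1/\delta)$ such terms. For $\delta d>y_*$ we have $\bar\pi(d)=O(\pi(d)/\delta)$, so these terms sum to $O(\delta^{-2})$. The upper and lower bounds have the same exponential rate $\Gamma(y_*)$. ∎

## 8 Discussion

The bound (4) has no free parameter and holds at finite $n$. The table evaluates it at $n=100$ for some of the values published in [1].

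| Setting in [1] | $cc_k$ | Lower bound on $\sigma_A$ | Reported $\sigma_A$ |
|---|---|---|---|
| $k_D=0.3$, $v_{max}=1$, $\alpha=0.03$ | 0.75 | 8.60 | 12.84 |
| $k_D=0.3$, $v_{max}=3$, $\alpha=0.03$ | 0.85 | 11.74 | 34.06 |
| $k_D=0.3$, $v_{max}=5$, $\alpha=0.03$ | 0.79 | 9.61 | 35.34 |
| $k_D=0$, $v_{max}=1$, 20 repeated series | 0.62–0.64 | 6.37–6.65 | about 5.8 (from the mean $p=0.575$) |

- Eleven of the twelve tabulated parameter sets with a dynamic floor field satisfy (4). The exception, 6.75 against a bound of 7.26, falls short by about one standard error of an estimate from 100 samples.
- The repeated series without a dynamic floor field lie on average below the bound. No stationary herding rule has such values, whatever its memory or non-linearity. A counteracting mechanism or a transient effect is needed, which agrees with the local depletion suggested in [1].
- In [1], a large gap between $p$ and $cc_k$ was taken as a hint that the field decays too slowly. Theorem 2 shows that some gap is unavoidable as soon as a herding rule remembers more than one passage. It also separates the two causes: non-geometric run lengths give $p_\ell>cc_k$, and correlations between runs give $p>p_\ell$.
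- The limit in Theorem 5(a) is exchangeable. Given $n_A$, the number of runs then has exactly the null distribution of the Wald–Wolfowitz test. At fixed $n$ the test thus loses its power as $\delta\to0$, although for $\beta>1$ the variance $s^2$ grows exponentially in $1/\delta$. This is a mechanism for the moderate test statistics that accompany very large $\sigma_A$ in [1].
- Non-negative correlations alone do not imply $p\ge cc_k$. Let one fair coin decide each successive pair of passages, with the pairing shifted at random. All correlations are non-negative, but $cc_k=3/4$ and $p=2/3$.

## 9 Summary, conclusions and outlook

Gillis' walk, used in [1] as an approximate description of oscillations, is the exact lower extreme of all herding rules with the same switching rate. This holds in the convex order for every number of passages. The attainable values of $(cc_k,p)$ are completely determined, and the gap between them is accounted for by the run lengths. For an integer-valued field on one cell, both observables are explicit and $p>cc_k$ always holds. For slow decay there is a transition at $k_D/\delta=1$.

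The theorems concern stationary, saturated bottlenecks and are not proved for the full cellular automaton of [1]. The transient from an empty field remains open, as does an integer-valued field with diffusion. Since (4) and the predictions of Theorem 2 require only the order of passages, they can be tested directly in experiments.

## References

[1] T. Kretz, M. Wölki and M. Schreckenberg, Characterizing correlations of flow oscillations at bottlenecks, J. Stat. Mech. (2006) P02005; arXiv:cond-mat/0601021.

[2] D. Helbing and P. Molnár, Social force model for pedestrian dynamics, Phys. Rev. E 51 (1995) 4282.

[3] C. Burstedde, K. Klauck, A. Schadschneider and J. Zittartz, Simulation of pedestrian dynamics using a two-dimensional cellular automaton, Physica A 295 (2001) 507.

[4] J. Gillis, Correlated random walk, Proc. Cambridge Philos. Soc. 51 (1955) 639.

[5] A. Jelić, C. Appert-Rolland and L. Santen, A bottleneck model for bidirectional transport controlled by fluctuations, arXiv:1201.4121.

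[6] A. Nicolas and I. Touloupas, Origin of the correlations between exit times in pedestrian flows through a bottleneck, arXiv:1710.04913.

[7] T. Gilbert and D. P. Sanders, Diffusion coefficients for multi-step persistent random walks on lattices, arXiv:0908.1271.

[8] S. S. Melnyk, O. V. Usatenko, V. A. Yampol'skii, S. S. Apostolov and Z. A. Maiselis, Memory functions and correlations in additive binary Markov chains, arXiv:physics/0603171.

[9] R. G. Pinsky, The speed of a general random walk reinforced by its recent history, arXiv:1709.02215.

[10] M. Denuit, J. Dhaene and C. Ribas, Does positive dependence between individual risks increase stop-loss premiums?, Insurance Math. Econom. 28 (2001) 305.

[11] T. C. Christofides and E. Vaggelatou, A connection between supermodular ordering and positive/negative association, J. Multivariate Anal. 88 (2004) 138.

[12] T. E. Harris, Proc. Cambridge Philos. Soc. 56 (1960) 13; J. D. Esary, F. Proschan and D. W. Walkup, Association of random variables, with applications, Ann. Math. Statist. 38 (1967) 1466.

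[13] M. Kac, On the notion of recurrence in discrete stochastic processes, Bull. Amer. Math. Soc. 53 (1947) 1002.

[14] X. Bressaud, R. Fernández and A. Galves, Decay of correlations for non-Hölderian dynamics. A coupling approach, Electron. J. Probab. 4 (1999), paper 3.

[15] F. Proschan, Theoretical explanation of observed decreasing failure rate, Technometrics 5 (1963) 375.
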